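\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mcl}{\mathcal}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]

\begin{document}

\begin{center}
{\bf {\LARGE The Craw-Ishii conjecture without wall-crossing}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We give a short proof of Yamagishi's theorem that, for a finite subgroup $G\subset SL_3(\C)$, each projective crepant resolution $X$ of $\C^3/G$ is a moduli space of $\theta$-stable $G$-constellations with $\theta$ generic. The tautological bundle is constructed directly on $X$ by maximizing a Chern number, and the same Chern number gives a formula for $\theta$.
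\end{abstract}

\section{Introduction}\label{1}

For a finite subgroup $G\subset SL_3(\C)$, the work of Bridgeland, King and Reid \cite{BKR} attaches to every generic stability condition $\theta$ a projective crepant resolution of $\C^3/G$, namely the moduli space $\mcl{M}_\theta$ of $\theta$-stable $G$-constellations. Craw and Ishii \cite{CI} asked whether all projective crepant resolutions arise in this way, and showed that they do when $G$ is abelian. Iterated $G$-Hilbert schemes were then treated in \cite{IINdC}, and resolutions without two-dimensional fibers in \cite{NdCS}, \cite{W}. The general case was settled by Yamagishi \cite{Y}. The purpose of this article is to give a simpler proof of his result:

\begin{thm}(=Theorem \ref{main2})\label{main1}
If $G$ is a finite subgroup of $SL_3(\C)$ and $X\to\C^3/G$ is a projective crepant resolution, then $X\cong\mcl{M}_\theta$ over $\C^3/G$ for some generic $\theta$.
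\end{thm}

The proof in \cite{Y} is, to our knowledge, the only earlier one for arbitrary $G$. Like \cite{CI}, it connects $X$ to a known moduli space by flops and realizes each flop by a sequence of wall-crossings. This requires a description of the unstable locus of a wall and of the effect of a wall-crossing on the Grothendieck group. It also requires an embedding of the moduli spaces into toric varieties, which is built from semi-invariants of the McKay quiver and the finite generation of the Cox ring of $X$.

We use no flops, wall-crossings, Cox rings or toric embeddings. Apart from standard facts on coherent sheaves and resolutions, the only input is the theorem of King and Bridgeland-King-Reid (Theorem \ref{BKR}), on which \cite{CI} and \cite{Y} also rest. We do not consider the further results of \cite{Y} on generators of the Cox ring.

The idea is as follows. Away from finitely many fibers, $X$ is isomorphic to any of the moduli spaces, so the dual of a tautological bundle is already defined there. Among the extensions of this bundle across the missing fibers, we choose one, $T$, which maximizes
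$$d=\ch_2\cdot H+\sqrt2\,\ch_1\cdot H^2,$$
where $H$ is an ample divisor on a compactification of $X$. Maximality means that $d\ge0$ on compactly supported quotients of $T$, and that $d\le0$ on compactly supported sheaves $T'/T$ with $T'$ torsion-free (Lemma \ref{ineq}). These two inequalities are used twice. First they show that $T$ is a vector bundle with no higher self-extensions, whose endomorphisms are given by the skew group algebra $A$ (Theorem \ref{tilting}). Then they show that all fibers of $T^\vee$ are stable with respect to
$$\theta(N)=d(T\otimes^{\mathbf L}_A N)$$
(Proposition \ref{stable}). The classifying morphism of $T^\vee$ is the desired isomorphism.

Several ingredients have precedents. For abelian $G$, Craw and Ishii describe a GIT-chamber by inequalities involving the sheaves $\mcl{R}_\rho^{-1}|_D$ and $\mcl{R}_\rho^{-1}\otimes\omega_D$, where $\mcl{R}_\rho$ is a tautological line bundle and $D$ is a compact divisor (see \cite[\S1]{CI}). Our two inequalities have the same shape, but we use them to construct the bundle. Extensions of the family of free orbits to a given resolution were studied by Logvinenko \cite{Lo}. Improving an extension by modifying it along a divisor goes back to Langton \cite{La}, and $T$ is analogous to the optimal extensions of Chen and Sun \cite{CS} on the blow-up of a smooth point. The use of a maximum was suggested by the tropical limit of Fock's theta function formula for dimer models \cite{F}. Lemma \ref{point} is a well-known Serre duality argument from \cite{BKR}. On the $G$-Hilbert scheme, the cohomology sheaves of $T\otimes^{\mathbf L}_AN$ for simple modules $N$ supported at the origin are the subject of \cite{CLY}.

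Section \ref{2} recalls the moduli spaces and draws two consequences from the derived McKay correspondence. Section \ref{3} constructs $T$. Section \ref{4} proves stability and the main result, and ends with an example. A list of symbols is appended.

\vspace{5mm}
\noindent\underline{Conventions \& Notations}\\
We work over $\C$, and points are closed unless stated otherwise. A closed subset of a variety is called {\it compact} if it is proper over $\C$. We put $V=\C^3$ and fix a finite subgroup $G\subset SL(V)$ and a projective crepant resolution $\pi:X\to V/G$. Thus $X$ is a smooth quasi-projective threefold with trivial canonical bundle, and a closed subset of $X$ is compact exactly when its image in $V/G$ is finite. We write $D(-)$ for the bounded derived category of coherent sheaves or of finitely generated left modules, and $\OO_x$ for the skyscraper sheaf at $x$.

\section{Moduli spaces of $G$-constellations}\label{2}

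\subsection{Stability and the McKay correspondence}\label{2.1}

Let $A=\C[V]\rtimes G$ be the skew group algebra. It has global dimension three and is finite over its central subalgebra $\C[V]^G$. A {\it $G$-constellation} is a left $A$-module whose underlying representation of $G$ is the regular representation $R$. A {\it family} of $G$-constellations is a vector bundle with a left $A$-action whose fibers are $G$-constellations.

Write $R(G)$ for the representation ring and put
$$\Theta=\{\theta\in\Hom_\Z(R(G),\R)\mid\theta(R)=0\}.$$
A $G$-constellation $F$ is {\it $\theta$-stable} (resp. {\it $\theta$-semistable}) if $\theta(N)>0$ (resp. $\ge0$) for all $A$-submodules $0\ne N\subsetneq F$. We call $\theta$ {\it generic} if the two notions agree. The subrepresentations $0\ne N\subsetneq R$ have finitely many classes in $R(G)$. None of these is proportional to $R$, because $R$ contains the trivial representation exactly once. Hence every $\theta$ outside finitely many hyperplanes is generic, and the rational generic parameters are dense in $\Theta$.

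\begin{thm}(\cite{Kin}, \cite{BKR}; see \cite[\S2.1, Proposition 2.2, Theorem 2.5]{CI})\label{BKR}
Let $\theta\in\Theta$ be rational and generic.\\
(1) The $\theta$-stable $G$-constellations have a fine moduli space $\mcl{M}_\theta$, with a tautological family $\mcl{R}_\theta$ of rank $|G|$.\\
(2) Taking supports defines a projective crepant resolution $\tau:\mcl{M}_\theta\to V/G$, and $\C[V]^G$ acts on $\mcl{R}_\theta$ through $\tau^*$.\\
(3) The functor $\mathbf{R}\Gamma(\mcl{R}_\theta\otimes-):D(\mcl{M}_\theta)\to D(A)$ is an equivalence.
\end{thm}

\subsection{Vector bundles with an action of $A$}\label{2.2}

Let $T$ be a vector bundle on $X$ with a right $A$-action such that $\C[V]^G$ acts through $\pi^*$. It defines functors
$$\Psi=T\otimes^{\mathbf L}_A-:D(A)\to D(X),\qquad \Phi=\mathbf{R}\Hom_X(T,-):D(X)\to D(A),$$
with $\Psi$ left adjoint to $\Phi$. For $x\in X$, the $A$-module $F_x:=\Phi(\OO_x)$ is the fiber of $T^\vee$ at $x$. If $N$ is a finite-dimensional $A$-module, then its annihilator in $\C[V]^G$ has finite codimension and kills the cohomology sheaves of $\Psi(N)$. Thus $\Psi(N)$ has compact support.

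Consider the condition
\begin{equation}\label{star}
A\to\Hom_X(T,T)\text{ is bijective,}\quad\text{and}\quad\Ext^i_X(T,T)=0\text{ for }i>0.
\end{equation}
It says that the unit $\mathrm{id}\to\Phi\Psi$ is an isomorphism on the object $A$. Since $A$ has finite global dimension, this is equivalent to the unit being an isomorphism on all of $D(A)$. In particular, the bundle $\mcl{R}_\theta^\vee$ on $\mcl{M}_\theta$ satisfies (\ref{star}), by Theorem \ref{BKR}(3).

\begin{lem}\label{point}
If $T$ satisfies (\ref{star}), then $\Psi(F_x)\cong\OO_x$ for every $x\in X$.
\end{lem}

\begin{proof}
Complete the counit to a triangle $\Psi(F_x)\to\OO_x\to C\to\Psi(F_x)[1]$. Its terms have compact support, and $\Phi(C)=0$ because the unit is an isomorphism. As $\omega_X$ is trivial, Serre duality gives
$$\Hom(C,\Psi(F_x)[1])^*\cong\Hom(\Psi(F_x),C[2])\cong\Hom(F_x,\Phi(C)[2])=0.$$
Hence $\OO_x\cong\Psi(F_x)\oplus C$. Since $\OO_x$ is indecomposable and $\Phi\Psi(F_x)\cong F_x\neq0$, we get $C=0$.
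\end{proof}

The construction of such a bundle $T$ will start from the following one.

\begin{lem}\label{open}
There are a finite set $\Sigma\subset V/G$ and a vector bundle $T_U$ on $U=X\setminus\pi^{-1}(\Sigma)$ such that\\
(1) $T_U^\vee$ is a family of $G$-constellations on which $\C[V]^G$ acts through $\pi^*$, and\\
(2) $A\to\Hom_U(T_U,T_U)$ is bijective and $\Ext^1_U(T_U,T_U)=0$.\\
Both properties persist if we add finitely many points to $\Sigma$ and restrict $T_U$.
\end{lem}

\begin{proof}
Choose any rational generic $\theta_0$, and consider the birational map $X\dashrightarrow\mcl{M}_{\theta_0}$ over $V/G$. It is an isomorphism over the scheme-theoretic points of codimension at most one, since $V/G$ is normal. Over the local ring at a point of codimension two, both sides are resolutions of the same normal surface singularity. Their canonical classes are trivial, so they have no exceptional curves of the first kind. Hence both are the minimal resolution, which is unique \cite[\S27]{Li}. The map is therefore an isomorphism over the complement of a finite set.

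Let $\Sigma$ be any finite set containing this one, and let $T_U$ be the pullback of $\mcl{R}_{\theta_0}^\vee$ to $U$. Then (1) is clear. By (\ref{star}) for $\mcl{R}_{\theta_0}^\vee$, the complex $\mathbf{R}\tau_*\sEnd(\mcl{R}_{\theta_0}^\vee)$ is the sheaf $\widetilde{A}$ on $V/G$ associated with $A$. Hence
$$\Ext^i_U(T_U,T_U)\cong H^i((V/G)\setminus\Sigma,\widetilde{A})\cong H^i(V\setminus\Sigma',\OO_V)\otimes_\C\C G,$$
where $\Sigma'\subset V$ is the preimage of $\Sigma$. Removing finitely many points from a smooth threefold changes neither $H^0(\OO)$ nor $H^1(\OO)$, and (2) follows.
\end{proof}

\section{Maximal extensions of the tautological bundle}\label{3}

In this section we extend $T_U$ to a vector bundle on $X$ satisfying (\ref{star}).

\subsection{Construction of the extension}\label{3.1}

Choose a smooth projective threefold $\bar X$ containing $X$ as an open subset, and a very ample divisor $H$ on $\bar X$. For a coherent sheaf or a bounded complex $\mcl{F}$ on $\bar X$, put
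$$d(\mcl{F})=\ch_2(\mcl{F})\cdot H+\sqrt2\,\ch_1(\mcl{F})\cdot H^2\in\R.$$
This function is additive on exact sequences. We also apply it to compactly supported sheaves and complexes on $X$, extended by zero to $\bar X$.

If a sheaf $\mcl{F}$ has support of dimension at most one, then $d(\mcl{F})$ is the degree of its associated $1$-cycle, a non-negative integer. If the support has dimension two, then $\ch_1(\mcl{F})\cdot H^2>0$, so $d(\mcl{F})$ is irrational. Thus, for a torsion sheaf $\mcl{F}$,
\begin{equation}\label{zero}
d(\mcl{F})=0\iff\mcl{F}\text{ has finite support.}
\end{equation}
This is the only purpose of the coefficient $\sqrt2$.

Fix a reflexive sheaf $\bar T_0$ on $\bar X$ extending $T_U$. Let $W$ be its generic stalk, a vector space of dimension $|G|$ over $\C(X)$, which we regard as a constant sheaf on $\bar X$.

\begin{dfn}
A {\bf modification} is a coherent subsheaf $M\subset W$ on $\bar X$ which coincides with $\bar T_0$ outside some compact subset of $X$.
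\end{dfn}

\begin{prop}\label{max}
The function $d$ attains a maximum on the set of modifications, and it does so at a reflexive one.
\end{prop}

\begin{proof}
The irreducible compact surfaces in $X$ are $\pi$-exceptional, so there are finitely many of them, say $E_1,\dots,E_m$. We first note that the quadratic form $B\mapsto B^2\cdot H$ on $\Lambda=\bigoplus_k\Z E_k$ is negative definite. Indeed, a general $S\in|H|$ is a smooth surface on which the $E_k$ cut out nonzero effective divisors without common components. These are contracted by the proper birational morphism from $S\cap X$ to the normalization of $\pi(S\cap X)$, and the intersection form on the exceptional curves of such a morphism is negative definite \cite[Lemma 3.40]{KM}.

Fix a complete flag $0=W_0\subset W_1\subset\cdots\subset W_{|G|}=W$ and identifications $W_i/W_{i-1}=\C(X)$. A modification $M$ is filtered by the subsheaves $M\cap W_i$, and the successive quotients are nonzero coherent subsheaves of $\C(X)$. As $\bar X$ is smooth, the $i$-th quotient has the form
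$$I_{Z_i}\otimes\OO_{\bar X}(D_i+B_i),$$
where $Z_i$ is a subscheme of dimension at most one and $D_i$ is the divisor which appears for $M=\bar T_0$. We have $B_i\in\Lambda$, because $M$ and $\bar T_0$ agree outside a compact subset of $X$. Therefore
$$d(M)=\sum_i\Big(\tfrac12(D_i+B_i)^2\cdot H+\sqrt2\,(D_i+B_i)\cdot H^2\Big)-n,$$
where $n\in\Z_{\ge0}$ is the sum of the degrees of the $1$-cycles of the $Z_i$. The displayed sum is a quadratic function of $(B_i)_i\in\Lambda^{\oplus|G|}$ with negative definite leading term. So the inequality $d(M)\ge d(\bar T_0)$ leaves finitely many possibilities for $(B_i)_i$ and $n$, and hence for $d(M)$. Thus the maximum is attained.

Finally, if $M$ is a modification, then so is $M^{\vee\vee}$. The support of $M^{\vee\vee}/M$ has dimension at most one, so $d(M^{\vee\vee})\ge d(M)$.
\end{proof}

From now on we fix a reflexive modification $\bar T$ maximizing $d$, and put $T=\bar T|_X$. After enlarging $\Sigma$, we may assume that $T|_U=T_U$. Maximality will be used only through the next lemma.

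\begin{lem}\label{ineq}
Let $K$ be a direct summand of $T^{\oplus n}$, and let $\mcl{F}$ be a coherent sheaf on $X$ with compact support.\\
(1) If $\mcl{F}=K/K'$ for a subsheaf $K'\subset K$, then $d(\mcl{F})\ge0$.\\
(2) If $\mcl{F}=K'/K$ for a torsion-free sheaf $K'\supset K$, then $d(\mcl{F})\le0$.
\end{lem}

\begin{proof}
Adding a complement of $K$ to both $K$ and $K'$, we may assume $K=T^{\oplus n}$. In both cases $K'$ is torsion-free and agrees with $T^{\oplus n}$ outside the support of $\mcl{F}$. It therefore extends to a coherent subsheaf $M\subset W^{\oplus n}$ on $\bar X$ which agrees with $\bar T^{\oplus n}$ outside this support. The $n$ successive quotients of the filtration $M\cap W^{\oplus i}$ are modifications, so $d(M)\le n\,d(\bar T)$. The difference $n\,d(\bar T)-d(M)$ equals $d(\mcl{F})$ in case (1) and $-d(\mcl{F})$ in case (2).
\end{proof}

\subsection{Local freeness and vanishing}\label{3.2}

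We recall some properties of a reflexive sheaf $T$ on a smooth threefold (see \cite[\S1]{H}). Its stalks have projective dimension at most one, and it is locally free outside a finite set. Moreover, if $T''\supset T$ is torsion-free, then $T''/T$ has no nonzero subsheaf with finite support.

\begin{lem}\label{hom}
Let $T'\subset T\subset T''$ be torsion-free coherent sheaves on $X$ such that $T/T'$ has finite support and $T''/T$ has compact support. Then $\Hom_X(T',T''/T)=0$.
\end{lem}

\begin{proof}
Let $\mcl{F}$ be the image of a homomorphism $u:T'\to T''/T$. Lemma \ref{ineq}(2) gives $d(\mcl{F})\le0$. On the other hand, (\ref{zero}) and Lemma \ref{ineq}(1) give
$$d(\mcl{F})=d(T'/\ker u)=d(T/\ker u)\ge0.$$
So $\mcl{F}$ has finite support by (\ref{zero}), and it vanishes since $T$ is reflexive.
\end{proof}

\begin{thm}\label{tilting}
The sheaf $T$ is locally free, the $A$-action on $T_U$ extends to $T$, and (\ref{star}) holds. Moreover, $T^\vee$ is a family of $G$-constellations on which $\C[V]^G$ acts through $\pi^*$.
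\end{thm}

\begin{proof}
{\it Step 1: $\Hom_X(T,T)=A$ and $\Ext_X^1(T,T)=0$.} Let $j:U\to X$ be the inclusion, and consider the exact sequence of quasi-coherent sheaves
$$0\to T\to j_*T_U\to\mcl{C}\to0.$$
Every coherent subsheaf of $\mcl{C}$ is of the form $T''/T$ as in Lemma \ref{hom}, so $\Hom_X(T,\mcl{C})=0$. Together with Lemma \ref{open}, this gives
$$\Hom_X(T,T)=\Hom_U(T_U,T_U)=A$$
and
$$\Ext^1_X(T,T)\hookrightarrow\Ext^1_X(T,j_*T_U)\hookrightarrow\Ext^1_U(T_U,T_U)=0.$$
The second arrow is injective because a retraction onto $T_U$ defined over $U$ gives, by adjunction, a retraction onto $j_*T_U$ over $X$.

\vspace{2mm}
{\it Step 2: $H^2(X,\mcl{E})=0$ for $\mcl{E}=\sEnd(T)$.} By the theorem on formal functions for $\pi$, it suffices to prove $H^2(Z,\mcl{E}|_Z)=0$ for every compact subscheme $Z\subset X$. Let $B$ be the largest effective divisor, possibly zero, contained in $Z$. The kernel of $\mcl{E}|_Z\to\mcl{E}|_B$ has support of dimension at most one, and $\omega_B\cong\OO_B(B)$. Hence Serre duality on $B$ gives
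$$H^2(Z,\mcl{E}|_Z)^*\cong H^2(B,\mcl{E}|_B)^*\cong\Hom_X(\mcl{E},\OO_B(B)).$$

Let $s:\mcl{E}\to\OO_B(B)$ be a homomorphism, and let $i:X^\circ\to X$ be the inclusion of the open set where $T$ is locally free. Over $X^\circ$, giving $s$ is the same as giving a homomorphism from $T$ to $\mcl{G}:=T(B)/T$. Let $u:T\to i_*i^*\mcl{G}$ be its adjoint. The sheaf $\mcl{G}$ has no nonzero subsheaf with finite support, so $\mcl{G}\subset i_*i^*\mcl{G}$. The subsheaf $T'=u^{-1}(\mcl{G})$ equals $T$ on $X^\circ$, and $u|_{T'}=0$ by Lemma \ref{hom}. Thus $s$ vanishes outside the finite set $X\setminus X^\circ$. Since the Cartier divisor $B$ has no embedded points, $s=0$.

\vspace{2mm}
{\it Step 3: conclusion.} The local-to-global spectral sequence gives an exact sequence
$$\Ext^1_X(T,T)\to H^0(X,\sExt^1(T,T))\to H^2(X,\mcl{E}),$$
whose outer terms vanish by Steps 1 and 2. The sheaf $\sExt^1(T,T)$ has finite support, so it is zero. For $x\in X$, take a minimal free resolution
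$$0\to\OO_{X,x}^{\oplus a}\to\OO_{X,x}^{\oplus b}\to T_x\to0$$
of the stalk. Then $\Ext^1(T_x,T_x)=0$ is the cokernel of a map $T_x^{\oplus b}\to T_x^{\oplus a}$ given by a matrix with entries in the maximal ideal. By Nakayama's lemma $a=0$, so $T$ is locally free.

Now $\Ext^i_X(T,T)=H^i(X,\mcl{E})$. This vanishes for $i=1,2$ by Steps 1 and 2, and for $i\ge3$ because the fibers of $\pi$ have dimension at most two. Hence (\ref{star}) holds. The last assertion of the theorem is true on the dense open set $U$. It extends to $X$ because $T$ is torsion-free and the isotypic components of $T^\vee$ have constant rank.
\end{proof}

\section{Proof of the main result}\label{4}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{main2}(=Theorem \ref{main1})
For every finite subgroup $G\subset SL_3(\C)$ and every projective crepant resolution $\pi:X\to\C^3/G$, there are a rational generic $\theta\in\Theta$ and an isomorphism $X\cong\mcl{M}_\theta$ over $\C^3/G$.
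\end{thm}

We keep the bundle $T$ of Theorem \ref{tilting}, and use the notation $\Psi$, $\Phi$, $F_x$ of Subsection \ref{2.2}. For a finite-dimensional $A$-module $N$, let $\Tor_i(N)$ be the cohomology sheaf of $\Psi(N)$ in degree $-i$. These sheaves have compact support, so we may form
$$d(\Psi(N))=\sum_{i=0}^3(-1)^i\,d(\Tor_i(N)).$$
We first check that this number defines a stability condition.

\begin{lem}\label{theta}
There is $\theta_T\in\Theta$ such that $\theta_T(N)=d(\Psi(N))$ for every finite-dimensional $A$-module $N$.
\end{lem}

\begin{proof}
Make $N[t]=N\otimes_\C\C[t]$ into an $A[t]$-module by keeping the action of $G$ and letting a linear form $v\in V^*$ act as $v\otimes t$. Its fiber at $t=1$ is $N$. Its fiber $N_0$ at $t=0$ is the same representation of $G$ with $V^*$ acting as zero.

Since $N[t]$ is a finite $\C[t]$-module, its support in $(V/G)\times\A^1$ is finite over $\A^1$. So the support of the complex $(T\boxtimes\OO_{\A^1})\otimes^{\mathbf L}_{A[t]}N[t]$ on $X\times\A^1$ is proper over $\A^1$, and the complex extends by zero to a perfect complex on $\bar X\times\A^1$. As $N[t]$ is free over $\C[t]$, the derived restrictions to $t=1$ and $t=0$ are $\Psi(N)$ and $\Psi(N_0)$. These two therefore have the same Chern character.

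Thus $d(\Psi(N))$ depends only on the class of $N$ in $R(G)$, and it defines a homomorphism $\theta_T:R(G)\to\R$. By Lemma \ref{point} we have $\theta_T(R)=d(\Psi(F_x))=d(\OO_x)=0$.
\end{proof}

\begin{lem}\label{signs}
Every finite-dimensional $A$-module $N$ satisfies
$$d(\Tor_0(N))\ge0,\qquad d(\Tor_2(N))\le0,\qquad\Tor_3(N)=0.$$
\end{lem}

\begin{proof}
A resolution of $N$ of length three by finitely generated projective modules represents $\Psi(N)$ by a complex
$$K_3\to K_2\to K_1\to K_0$$
whose terms are direct summands of $T^{\oplus n}$ for some $n$. The sheaf $\Tor_3(N)$ is a torsion subsheaf of $K_3$, so it is zero. Now apply Lemma \ref{ineq}(1) to the quotient $\Tor_0(N)$ of $K_0$, and Lemma \ref{ineq}(2) to $\Tor_2(N)=\ker(K_2\to K_1)/K_3$.
\end{proof}

\begin{prop}\label{stable}
The $G$-constellation $F_x$ is $\theta_T$-stable for every $x\in X$.
\end{prop}

\begin{proof}
Let $0\ne N\subsetneq F_x$ be a submodule and put $Q=F_x/N$. By Lemma \ref{point} we have $\Tor_i(F_x)=0$ for $i\ge1$, and hence
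$$\Tor_i(N)\cong\Tor_{i+1}(Q)\qquad(i\ge1).$$
By Lemma \ref{signs} it follows that $\Tor_2(N)=\Tor_3(N)=0$ and
$$\theta_T(N)=d(\Tor_0(N))-d(\Tor_2(Q))\ge0.$$

Suppose that equality holds. Then both terms vanish, so $\Tor_0(N)$ and $\Tor_1(N)$ have finite support by (\ref{zero}). Let $\ell_0$ and $\ell_1$ be their lengths. Since $N\cong\Phi\Psi(N)$ and $T$ has rank $|G|$, taking Euler characteristics gives
$$\dim N=|G|\,(\ell_0-\ell_1).$$
This is impossible, because $0<\dim N<|G|$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main2}}

The submodules of the $F_x$ have only finitely many classes in $R(G)$. Hence the set of $\theta\in\Theta$ for which all the $F_x$ are $\theta$-stable is open. It contains $\theta_T$ by Proposition \ref{stable}, and so it contains a rational generic $\theta$. The family $T^\vee$ then defines a morphism $f:X\to\mcl{M}_\theta$.

Since $\C[V]^G$ acts on $T^\vee$ through $\pi^*$, the support of $F_x$ is the orbit $\pi(x)$, that is, $\tau\circ f=\pi$. Thus $f$ is proper and birational. Both resolutions are crepant, so the $3$-form on $V/G$ induced by the volume form of $V$ pulls back to nowhere vanishing forms on $\mcl{M}_\theta$ and on $X$. As $f^*$ takes the first to the second, $f$ is \'etale. A proper, birational and \'etale morphism of smooth varieties is an isomorphism.
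\qed

\begin{ex}(Cyclic group of type $\frac13(1,1,1)$)
Here $X$ is the total space of $\OO_{\mathbb{P}^2}(-3)$, with zero section $E$. Write $\OO(a)$ for the pullback of $\OO_{\mathbb{P}^2}(a)$, so that $\OO_X(E)\cong\OO(-3)$. We take $T_U$ to be the restriction of $\OO\oplus\OO(-1)\oplus\OO(-2)$ to $X\setminus E$, and choose $H$ with $H|_E\cong\OO_E(1)$. Then
$$d(\OO_E(a))=a+\tfrac32+\sqrt2,$$
which is positive exactly when $a\ge-2$. Twisting $\OO(a)$ by $-E$ subtracts $d(\OO_E(a))$ from $d$, and twisting it by $E$ adds $d(\OO_E(a-3))$. So $\OO(a)$ is maximal exactly for $a=0,-1,-2$, and we may take $T=\OO\oplus\OO(-1)\oplus\OO(-2)$. This is the dual of the tautological bundle of the $G$-Hilbert scheme.

Let $\rho_k$ be the character of $G$ on forms of degree $k$, regarded as an $A$-module supported at the origin. Then $\Psi(\rho_2)=\OO_E(-2)$ and $\Psi(\rho_0)=\OO_E(-3)[2]$, which gives
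$$\big(\theta_T(\rho_0),\theta_T(\rho_1),\theta_T(\rho_2)\big)=\big(\sqrt2-\tfrac32,\ 2-2\sqrt2,\ \sqrt2-\tfrac12\big).$$
For $x\in E$, the nonzero proper submodules of $F_x$ have classes $\rho_2$ and $\rho_1+\rho_2$, and $\theta_T$ is positive on both.
\end{ex}

\appendix
\section{List of Symbols}

\noindent
\begin{tabular}{lll}
$A$ & the skew group algebra $\C[V]\rtimes G$ & \S\ref{2.1}\\
$\mcl{M}_\theta,\ \mcl{R}_\theta$ & the moduli space and its tautological family & \S\ref{2.1}\\
$\Psi,\ \Phi$ & the functors $T\otimes_A^{\mathbf L}-$ and $\mathbf{R}\Hom_X(T,-)$ & \S\ref{2.2}\\
$F_x$ & the fiber of $T^\vee$ at $x$ & \S\ref{2.2}\\
$T_U$ & the dual tautological bundle on $U=X\setminus\pi^{-1}(\Sigma)$ & \S\ref{2.2}\\
$d$ & the function $\ch_2\cdot H+\sqrt2\,\ch_1\cdot H^2$ & \S\ref{3.1}\\
$T$ & a reflexive extension of $T_U$ maximizing $d$ & \S\ref{3.1}\\
$\theta_T$ & the stability condition $d\circ\Psi$ & \S\ref{4}
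\end{tabular}

\begin{thebibliography}{IINdC}

\bibitem[BKR]{BKR}
T. Bridgeland, A. King and M. Reid, The McKay correspondence as an equivalence of derived categories, J. Amer. Math. Soc. {\bf 14} (2001), no.~3, 535--554.

\bibitem[CS]{CS}
X. Chen and S. Sun, Algebraic tangent cones of reflexive sheaves, Int. Math. Res. Not. IMRN (2020), no.~24, 10042--10063.

\bibitem[CI]{CI}
A. Craw and A. Ishii, Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient, Duke Math. J. {\bf 124} (2004), no.~2, 259--307.

\bibitem[CLY]{CLY}
A. Craw, H.-Y. Lin and R. Yamagishi, The Cautis-Logvinenko conjecture, arXiv:2607.25982.

\bibitem[F]{F}
V. V. Fock, Inverse spectral problem for GK integrable system, arXiv:1503.00289.

\bibitem[H]{H}
R. Hartshorne, Stable reflexive sheaves, Math. Ann. {\bf 254} (1980), no.~2, 121--176.

\bibitem[IINdC]{IINdC}
A. Ishii, Y. Ito and \'{A}. Nolla de Celis, On $G/N$-Hilb of $N$-Hilb, Kyoto J. Math. {\bf 53} (2013), no.~1, 91--130.

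\bibitem[Kin]{Kin}
A. D. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. Oxford Ser. (2) {\bf 45} (1994), no.~180, 515--530.

\bibitem[KM]{KM}
J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, 134, Cambridge University Press, Cambridge, 1998.

\bibitem[La]{La}
S. G. Langton, Valuative criteria for families of vector bundles on algebraic varieties, Ann. of Math. (2) {\bf 101} (1975), 88--110.

\bibitem[Li]{Li}
J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 36} (1969), 195--279.

\bibitem[Lo]{Lo}
T. Logvinenko, Natural $G$-constellation families, Doc. Math. {\bf 13} (2008), 803--823.

\bibitem[NdCS]{NdCS}
\'{A}. Nolla de Celis and Y. Sekiya, Flops and mutations for crepant resolutions of polyhedral singularities, Asian J. Math. {\bf 21} (2017), no.~1, 1--45.

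\bibitem[W]{W}
M. Wemyss, Flops and clusters in the homological minimal model programme, Invent. Math. {\bf 211} (2018), no.~2, 435--521.

\bibitem[Y]{Y}
R. Yamagishi, Moduli of $G$-constellations and crepant resolutions II: the Craw-Ishii conjecture, arXiv:2209.11901.

\end{thebibliography}
\end{document}
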